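\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\LL{\mathbb{L}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\cX{\mathcal{X}}
\def\oC{\overline{C}}
\def\z{\zeta}
\def\vphi{\varphi}
\def\ord{\operatorname{ord}}
\def\pf{\noindent{\bf Proof.} }
\def\eop{\hfill$\Box$\medskip}

\begin{document}

\title{Algebraic points in the Julia sets of Puiseux series polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider polynomials whose coefficients are algebraic functions of one variable, acting on the completed field of complex Puiseux series. We prove that if at most one critical point has an infinite orbit, then every point of the Julia set is preperiodic or transcendental. For these polynomials, of any degree, this proves the conjecture of DeMarco and Mavraki that an algebraic point with infinite orbit is in the Fatou set at every place. The result covers all unicritical polynomials and all cubic polynomials with a periodic or preperiodic critical point. In complex terms, a wandering point component of the Julia set is a transcendental function of the parameter. The proof follows the point from infinity into the connectedness locus of the complex family.
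\end{abstract}

\maketitle

\section{Introduction}

This paper is about which points of a non-archimedean Julia set are algebraic. Let $\LL$ be the completion of the field of Puiseux series in $t$ with complex coefficients, and let $\A \subset \LL$ be the algebraic closure of $\C(t)$. A polynomial $\vphi \in \A[\z]$ is a dynamical system on $\LL$. It is also an algebraic family of complex polynomials, seen near one point of a curve. Kiwi~\cite{K06}, building on Branner and Hubbard~\cite{BH88,BH92}, described the Julia sets of cubic polynomials over such fields and used them to study complex parameter space near infinity. We go in the other direction: we use the whole complex parameter curve to prove a transcendence theorem about the Julia set $J(\vphi) \subset \LL$.

\medskip
Preperiodic points of $\vphi$ belong to $\A$, and the question is whether any other point of $J(\vphi)$ does. When $J(\vphi)$ is a Cantor set, this is a function field analogue of Mahler's question on irrational algebraic numbers in the middle third Cantor set~\cite{Mah}. In characteristic $p$ there are many such points, since the Julia set of $(\z^p-\z)/t$ is $\mathbb{F}_p[[t]]$.

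In characteristic zero the question arose from the work of DeMarco and Ghioca on the rationality of canonical heights~\cite{DG}. DeMarco and Mavraki call a point {\em totally Fatou} if it is in the Fatou set at every place of the function field. They conjectured that for a rational map over the function field of a curve over a number field, every point defined over that field is preperiodic or totally Fatou~\cite[Conjecture~1.3]{DM}. They proved that totally Fatou points are dense, and they pointed out that the conjecture is open even for polynomials. We prove it for polynomials with one free critical point.

\begin{introtheorem}
\label{main-it}
Let $\vphi \in \A[\z]$ have degree $d \geq 2$. Suppose that at most one critical point of $\vphi$, of any multiplicity, has an infinite orbit. Then every point of $J(\vphi)$ is preperiodic or transcendental over $\C(t)$.

Consequently, for such a polynomial over the function field $k$ of any curve in characteristic zero, every point algebraic over $k$ is preperiodic or totally Fatou.
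\end{introtheorem}

We know of no published case of the conjecture for a polynomial with non-empty Julia set. The theorem applies to Kiwi's cubic polynomials
$$\psi_\nu(\z) = t^{-2}(\z-1)^2(\z+2)+\nu$$
whenever the critical point $+1$ is periodic or preperiodic. In particular it applies at every end of every periodic curve in the space of cubic polynomials. For $\z^d - t^{-d}$ it says that, given $d$-th roots of unity $\omega_0,\omega_1,\dots$, the Laurent series
\begin{equation}
\label{radical-e}
\omega_0\sqrt[d]{t^{-d}+\omega_1\sqrt[d]{t^{-d}+\omega_2\sqrt[d]{t^{-d}+\cdots}}}
\end{equation}
is algebraic if and only if $(\omega_n)$ is eventually periodic. Here each root has leading term $t^{-1}$.

\smallskip
There is a counterpart in complex dynamics. While the free critical point escapes, the Julia set moves holomorphically, so each of its points is a function of the parameter.

\begin{introtheorem}
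\label{complex-it}
Let $f_s$ be a non-constant algebraic family of monic centered complex polynomials of degree $d\geq 2$, parametrized by an irreducible curve. Suppose that all critical points but one are persistently preperiodic. If $\{z_0\}$ is a component of the filled Julia set of $f_{s_0}$ and $z_0$ is not preperiodic, then the holomorphic motion of $z_0$ is a transcendental function of $s$.
\end{introtheorem}

The closest earlier results are those of Dujardin and Favre~\cite{DF} and DeMarco~\cite{De}: in a non-isotrivial family, a marked point which is stable on the {\em whole} curve is preperiodic. A point of $J(\vphi) \cap \A$ is only known to be stable near one puncture, and in general that does not suffice. In Zakeri's family of cubic Siegel polynomials~\cite{Za}, a critical point with infinite orbit remains in the Julia set throughout a neighborhood of a puncture.

We do not prove the full conjecture. Our argument does not cover rational maps, or polynomials with two critical points of infinite orbit. In particular it does not decide whether one of Kiwi's non-renormalizable parameters can be algebraic when neither critical point is preperiodic.

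\medskip
The idea of the proof is as follows. Suppose that $a \in J(\vphi)$ is algebraic and has an infinite orbit. Let $U$ be the largest domain around the puncture on which $a(s)$ has bounded orbit. Since the curve has finite topology, the Maximum Principle forces $U$ to contain large parts of the connectedness locus. If the orbit of $a$ accumulates on a cycle, then $U$ contains a whole wake of that cycle. Inside the wake we find a parameter where the critical point meets the limit set of $a$, which cannot happen in $U$. If the orbit accumulates on no cycle, then rational rays do not bifurcate along the boundary of a suitable domain. The Argument Principle then bounds the order of $\vphi^n(a)-\vphi^m(a)$, which contradicts the compactness of the orbit closure. Wakes and sectors are used in the manner of Douady and Hubbard~\cite{DH}, Goldberg and Milnor~\cite{GM}, and Milnor~\cite{Mi00}.

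\medskip
The paper is organized as follows.

\smallskip
Section~\ref{prelim-s} collects the results that we quote and the basic properties of families with one free critical point.

\smallskip
Section~\ref{domain-s} passes from $\LL$ to $\C$ and introduces the domain $U$.

\smallskip
Section~\ref{cycle-s} shows that the orbit of $a$ accumulates on no cycle.

\smallskip
Section~\ref{nocycle-s} shows that it must accumulate on one.

\smallskip
Section~\ref{proofs-s} deduces Theorems~\ref{main-it} and~\ref{complex-it}.

\section{Preliminaries}
\label{prelim-s}

Throughout, a point is {\bf preperiodic} if its orbit is finite.

\subsection{Polynomials over $\LL$}
\label{L-ss}
We use the following facts from~\cite[Section~2]{K06}. The filled Julia set $K(\vphi)$ lies in a closed ball $D_0$ with $\vphi^{-1}(D_0) \subset D_0$. The set $\vphi^{-n}(D_0)$ is a finite union of {\bf level $n$ balls}, each of which $\vphi^n$ maps onto $D_0$. A point of $K(\vphi)$ is in $J(\vphi)$ if and only if the radii of the level $n$ balls containing it tend to zero. The set $J(\vphi)$ is closed and invariant, and its periodic points are repelling. It is empty when $\vphi$ is monic and its coefficients have non-negative order.

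\begin{theorem}[Trucco~\cite{Tr}; see also {\cite[Theorem~3]{FG}} for (i)]
\label{trucco-t}
Let $\vphi$ have coefficients in $\C((t))$. Then the following hold:

(i) The orbit of any point of $J(\vphi) \cap \C((t))$ has compact closure.

(ii) Every point of $K(\vphi)\setminus J(\vphi)$ eventually maps into a periodic closed ball whose return map has degree at least $2$.
\end{theorem}

\subsection{External rays}
Let $f$ be a monic complex polynomial of degree $d$, with Green function $G_f$ and B\"ottcher map $\phi_f$. The gradient line descending from infinity with angle $\theta \in \R/\Z$ may continue to potential zero, and is then called a {\bf smooth ray}. Otherwise it runs into an iterated preimage of an escaping critical point. In that case there are two {\bf broken rays} of angle $\theta$, the limits of smooth rays from either side (see~\cite{PZ}).

A smooth periodic ray lands at a repelling or parabolic periodic point, and smooth periodic rays with a common landing point have the same period. If $J(f)$ is connected, then every repelling or parabolic periodic point is the landing point of a ray, and all rays landing there are periodic~\cite[Section~18]{Mi}. In general we have:

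\begin{theorem}[Levin and Przytycki~\cite{LP}]
\label{lp-t}
Let $z$ be a repelling point of period $m$. The angles of the rays landing at $z$ form a non-empty set. Either this set is finite and consists of periodic angles, or it is a Cantor set which is minimal under multiplication by $d^m$ and contains the angle of a broken ray.
\end{theorem}

Suppose that at least two smooth periodic rays land at each point of a cycle. All such rays landing at one point cut the plane into open {\bf sectors} based at that point. The {\bf width} of a sector is the length of its arc of angles. Near its base point a sector is mapped into a unique sector, its {\bf successor}. In this way the sectors are arranged in cycles, as many as there are cycles of rays. The next lemma follows from the Argument Principle (see~\cite[Section~2]{GM}).

\begin{lemma}
\label{sector-l}
Let $S$ be the successor of $S_-$. Let $S'$ be the component of $f^{-1}(S)$ that agrees with $S_-$ near the base point of $S_-$. Then the following hold:

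(i) If $S_-$ has width less than $1/d$, then $f$ maps $S_-$ conformally onto $S$ and multiplies the width by $d$.

(ii) If $S'$ contains no critical point, then $S'=S_-$ and $S_-$ is narrower than $S$.
\end{lemma}

Now suppose that $J(f)$ is connected and that $f$ has no neutral cycle. A {\bf cut} is a curve made of two rational rays which land at the same point, or whose landing points are joined by a crosscut of a bounded Fatou component. The {\bf fiber} of $z \in J(f)$ is the set of points of $J(f)$ that no cut separates from $z$.

\begin{theorem}[Kiwi~\cite{K04}]
\label{fiber-t}
Under these assumptions the fibers form a partition of $J(f)$, and $f$ maps fibers to fibers. Each fiber contains the impressions of a finite non-empty set of angles. The fiber of a preperiodic point is a singleton.
\end{theorem}

In~\cite{K04} points are separated by removing finitely many preperiodic points from $J(f)$. The formulation with curves is due to Schleicher~\cite{Sch}. The two agree here, because each bounded Fatou component is a Jordan domain to which the rest of $K(f)$ is attached by limbs meeting it in single points~\cite{RY}.

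\begin{corollary}
\label{cut-c}
Under these assumptions, if $z \in J(f)$ is not preperiodic, then any two points of its orbit are separated by a cut.
\end{corollary}

\pf Otherwise some point of the orbit has a periodic fiber. One of the finitely many angles of this fiber is periodic. So the fiber contains a periodic point, and hence reduces to it.
\eop

\subsection{Families with one free critical point}
\label{family-ss}
{\bfseries\slshape From now on $\oC$ is a compact Riemann surface and $f_s$ is a non-constant family of monic centered polynomials of degree $d \geq 2$, whose coefficients and critical points are meromorphic functions of $s \in \oC$. All critical points except one, denoted $c(s)$, are persistently preperiodic.}

\smallskip
We call the poles of the coefficients {\bf punctures} and write $C$ for their complement. Put $v(s)=f_s(c(s))$. Let $M \subset C$ be the set where $c(s)$ has bounded orbit, that is, where $J(f_s)$ is connected. The maximal escape rate of the critical points is a proper function on the space of monic centered polynomials~\cite{BH88}. Hence $M$ is compact, and
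$$\Phi(s) = \phi_{f_s}(v(s))$$
is a proper holomorphic map from $C \setminus M$ to $\{|w|>1\}$ with a pole at each puncture. The finitely many components of $C\setminus M$ are the {\bf escape regions}. We write $\theta(s)=\arg \Phi(s)/2\pi$. A {\bf parameter ray} is a lift under $\Phi$ of a radial half-line.

If a ray of $f_s$ with angle $\theta$ is broken, then $d^j\theta=\theta(s)$ for some $j \geq 1$. The angles of the rays that run directly into $c(s)$ vary continuously among the preimages of $\theta(s)$. So the set of angles of smooth rays is constant along a parameter ray.

\smallskip
A parabolic cycle, or an attracting cycle that is not superattracting, attracts a critical point with infinite orbit. This critical point must be $c(s)$. An irrationally neutral cycle requires a recurrent critical point in the Julia set~\cite{Man}, which again must be $c(s)$. Thus a parabolic cycle of $f_s$ is its only neutral cycle. For $s \notin M$ all cycles are repelling or superattracting, so $J(f_s)$ moves holomorphically over $C \setminus M$, locally in $s$~\cite{MSS}.

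\begin{lemma}
\label{smooth-l}
If $s \notin M$ and $\theta(s)$ is rational but not periodic, then a smooth periodic ray lands at every repelling periodic point of $f_s$.
\end{lemma}

\pf The angles of broken rays are rational and not periodic. A minimal Cantor set contains no rational angle. Now apply Theorem~\ref{lp-t}.
\eop

\begin{lemma}
\label{persist-l}
Let $z$ be a preperiodic point of $f_{s_0}$ whose orbit avoids $c(s_0)$. Suppose that its cycle is repelling, or is attracting and does not attract $c(s_0)$. Then for $s$ near $s_0$ the following hold:

(i) There is a unique point $z(s)$ near $z$ that satisfies the same preperiodicity relation. It depends holomorphically on $s$, and the local degree of $f_s$ at $z(s)$ is constant.

(ii) If the cycle is repelling, then each smooth rational ray landing at $z$ remains smooth, lands at $z(s)$, and moves continuously together with its landing point.
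\end{lemma}

\pf Let $p=f_{s_0}^k(z)$ be periodic, with continuation $p(s)$ and return map $g_s$.

In the attracting case we first show that $g_s-p(s)$ has no zero near $p$ other than $p(s)$. Suppose it does for a sequence $s\to s_0$, and let $r \to 0$ be the distance from $p(s)$ to the nearest such zero. Rescale the variable by $r$ about $p(s)$ and normalize $g_s-p(s)$. A subsequence converges to a non-zero polynomial with two distinct zeros, and such a polynomial has a non-zero critical value. Since $g_{s_0}'(p)=0$, the map $g_s$ has a critical point near $p$ whose value is at a positive distance $o(r)$ from $p(s)$. Its orbit is infinite. It is not a preimage of $c(s)$, so this is a contradiction.

In both cases, then, $p(s)$ is the only point near $p$ whose orbit has at most a given size. Restrict $f^k_s$ to a proper map from a small disk around $z$ to a small disk around $p$. Its critical values lie on the orbits of the preperiodic critical points, so they equal $p(s)$. Hence $p(s)$ has a single preimage, and (i) follows.

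For periodic $z$, part (ii) is~\cite[Lemma~B.1]{GM}. The general case follows by pulling back and using (i).
\eop

\begin{lemma}
\label{tail-l}
Let $E \subset C \setminus M$ be compact and let $\epsilon>0$. There is $h>0$ such that, for $s \in E$, the part of any ray of $f_s$ below potential $h$ has diameter less than $\epsilon$.

Consequently, for $s \notin M$ all rays land and every point of $J(f_s)$ is a landing point. Along a parameter ray the landing points follow the holomorphic motion of the Julia set.
\end{lemma}

\pf Each $f_s$ is subhyperbolic, so it expands an orbifold metric near its Julia set~\cite[Section~19]{Mi}. By Lemma~\ref{persist-l} the singular points of this metric move holomorphically and keep their weights, so the expansion is locally uniform in $s$. Ray segments between potentials $h_0/d$ and $h_0$ have bounded length. Their pullbacks therefore shrink geometrically, which proves the first claim.

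It follows that rays land, and that smooth rays whose angles converge from one side converge uniformly near the Julia set, landing points included. Every point of $J(f_s)$ is a limit of points on smooth rays, so it is a landing point. The last claim holds for smooth periodic rays by Lemma~\ref{persist-l}. Their angles are dense, so it holds for all rays.
\eop

\section{The domain of a Julia point}
\label{domain-s}

{\bfseries\slshape In Sections~\ref{domain-s}--\ref{nocycle-s} we fix a point $\gamma \in \oC$ with local coordinate $t$, and write $\vphi \in \C((t))[\z]$ for the expansion of $f_s$ at $\gamma$. We assume that $a$ is a meromorphic function on $\oC$ whose expansion lies in $J(\vphi)$ and is not preperiodic.}

\smallskip
Our goal is a contradiction. Since $J(\vphi)\neq\emptyset$, the point $\gamma$ is a puncture. Let $V$ be the escape region around $\gamma$. Let $\Sigma$ be the finite set of punctures and poles of $a$. Put
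$$a_n(s) = f_s^n(a(s)), \qquad g(s)=G_{f_s}(a(s)).$$
The function $g$ is continuous and subharmonic on $\oC \setminus \Sigma$.

\begin{proposition}
\label{bounded-p}
The function $g$ vanishes on a punctured neighborhood of $\gamma$.
\end{proposition}

\pf Choose $\epsilon$ so that $\Delta^*=\{0<|t| \leq \epsilon\}$ lies in $V \setminus \Sigma$. The level $n$ ball around $a$ contains a point $b_n$ that $\vphi^n$ maps to a fixed point. Then $o_n=\ord(a-b_n)$ tends to infinity. The series $b_n$ is algebraic, and by Lemma~\ref{persist-l} it continues along all paths in $\Delta^*$. So it is a holomorphic function of a root of $t$ over $\Delta^*$, with values in $K(f_s)$. On $|t|=\epsilon$ we have $|a-b_n| \leq A$ with $A$ independent of $n$. The Maximum Principle gives $|a-b_n| \leq A (|t|/\epsilon)^{o_n}$. Hence $a(s) \in K(f_s)$ for $0<|t|<\epsilon$.
\eop

Let $U$ be the component of the interior of $\{g=0\}$ that contains this punctured neighborhood. The functions $a_n$ are locally uniformly bounded on $U$. Let $\cX$ be the set of their {\bf limit functions}, that is, of locally uniform limits of subsequences. The family acts on $\cX$.

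\begin{lemma}
\label{limit-l}
Expansion at $\gamma$ identifies $\cX$ with the $\omega$-limit set of $a$ in $\C((t))$.
\end{lemma}

\pf By normality and Theorem~\ref{trucco-t}~(i), every subsequence of $(a_n)$ has a further subsequence that converges both on $U$ and in $\C((t))$. Both kinds of convergence imply convergence of each Laurent coefficient, so the two limits agree.
\eop

A {\bf hyperbolic set} is a compact forward invariant set on which some iterate is expanding. It moves holomorphically under small perturbations.

\begin{lemma}
\label{passive-l}
Let $s_0 \in U$. Then the following hold:

(i) Let $\xi$ be one of the $a_n$ or an element of $\cX$. If $\xi(s_0)$ belongs to a hyperbolic set, then $\xi$ follows the motion of that set near $s_0$.

(ii) The orbit of $a(s_0)$ neither lands on a repelling cycle nor converges to an attracting cycle.

(iii) If $s_0 \notin M$, then the escape region containing $s_0$ lies in $U$, and on it $a$ follows the motion of the Julia set. In particular $V \subset U$.
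\end{lemma}

\pf (i) The iterates of $\xi$ are equicontinuous. So for $s$ near $s_0$ the orbit of $\xi(s)$ stays close to the orbit of the continuation of $\xi(s_0)$. By expansion the two orbits coincide.

(ii) In the first case (i) would make $a$ preperiodic. In the second case $\cX$ would be a single cycle. By Lemma~\ref{limit-l}, the orbit of $a$ would converge in $\C((t))$ to a cycle in $J(\vphi)$. That cycle is repelling, so the orbit would land on it.

(iii) All bounded Fatou components of $f_{s_0}$ lie in attracting basins, so $a(s_0) \in J(f_{s_0})$. Take repelling periodic points converging to $a(s_0)$. By (ii), $a$ avoids their continuations on a fixed neighborhood of $s_0$. By Hurwitz's Theorem, $a$ equals the continuation of $a(s_0)$ there. This identity extends along all paths in the escape region.
\eop

\section{Orbits that accumulate on a cycle}
\label{cycle-s}

In this section we prove:

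\begin{proposition}
\label{cycle-p}
No element of $\cX$ is periodic.
\end{proposition}

Suppose that $P \in \cX$ has period $m$. It is algebraic, so after passing to a finite cover of $\oC$ we may assume that it is meromorphic on $\oC$. Let $\rho(s)$ be its multiplier. By Lemma~\ref{limit-l}, $P$ is a periodic point in $J(\vphi)$. Hence $\rho$ has a pole at $\gamma$.

\subsection{Thin sectors}
Let $\cP_s$ be the union of the orbit of $P(s)$ and the orbits of the persistently preperiodic critical points. Its cardinality is bounded by a constant $N$. Put $n_0=m\,d^{mN}$.

\begin{lemma}
\label{thin-l}
Let $s\in C$, and suppose that a smooth ray of period $n>n_0$ lands on the cycle of $P(s)$. Then exactly one cycle of smooth periodic rays lands on that cycle. Moreover, a sector of least width contains $v(s)$ and no point of $\cP_s$.
\end{lemma}

\pf Let $S$ have least width within its cycle of sectors. This cycle has $n$ members and at most $m$ base points, so $S$ has width at most $m/n<d^{-mN}$. By Lemma~\ref{sector-l}~(i), the sets $f_s^j(S)$ with $0 \leq j \leq mN$ are distinct sectors. If $S$ met $\cP_s$, then all of them would. This is impossible, since a point lies in at most $m$ sectors. By Lemma~\ref{sector-l}~(ii), $S$ contains a critical value, which must therefore be $v(s)$.

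A second cycle of sectors would give a second sector that contains $v(s)$ and avoids $\cP_s$. But if two distinct sectors intersect, then one contains the base point of the other.
\eop

\subsection{Wakes}
Let $\Omega$ be the set of $s\in C$ such that $P(s)$ is repelling and is the landing point of a smooth periodic ray. By Lemma~\ref{persist-l}, $\Omega$ is open, it contains every parameter ray that it meets, and the period of the ray is locally constant on it. We call the components of $\Omega$ {\bf wakes}, and this period the {\bf ray period} of the wake.

\begin{lemma}
\label{boundary-l}
Let $W$ be a wake of ray period $n$ and let $s \in \partial W \cap C$. Let $\Theta$ be a cycle of angles of period $n$ whose rays are smooth and land on the cycle of $P$ for a sequence of parameters in $W$ tending to $s$. Then the following hold:

(i) If $s \notin M$, then the rays of $\Theta$ are broken at $s$, and $\theta(s) \in \Theta$.

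(ii) If $s \in M$, then $P(s)$ is parabolic and the rays of $\Theta$ land on its cycle.

In particular, $\partial W \cap M$ is finite.
\end{lemma}

\pf Such a $\Theta$ exists, since only finitely many angles have period $n$. Suppose that its rays are smooth at $s$. If they landed on a repelling cycle, then by Lemma~\ref{persist-l} this would be the cycle of $P(s)$, and $s$ would be in $\Omega$. So they land on a parabolic cycle, and $s \in M$. This proves (i).

If $s \in M$, then $P(s)$ is not repelling, because $J(f_s)$ is connected and $s \notin \Omega$. Hence $P(s)$ is neutral, and its cycle is the parabolic one. Finally, $f_s^n(z)-z$ then has a multiple root. Its discriminant does not vanish on $C\setminus M$, so this happens for only finitely many $s$.
\eop

Fix a small circle $\sigma$ around $\gamma$ on which $|\Phi|$ is constant. The function $\theta$ is a covering map on $\sigma$.

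\begin{lemma}
\label{cantor-l}
The set $R = \sigma \setminus \Omega$ is a Cantor set.
\end{lemma}

\pf The set $R$ is compact, and it has no interior by Lemma~\ref{smooth-l}.

Suppose that $R$ is empty, and let $n=qm$ be the ray period on $\sigma$. In a linearizing coordinate $w$ at $P(s)$, a periodic ray is a curve invariant under multiplication by $\rho^q$. The increment of $\log w$ along a fundamental arc is a value of $\log \rho^q$. Different rays give the same value, since they project to equal or disjoint closed curves in the torus $\C^*/\rho^{q\Z}$. We obtain a continuous logarithm of $\rho^q$ on $\sigma$, although $\rho$ has a pole at $\gamma$. So $R \neq \emptyset$.

Suppose that $s_0$ is isolated in $R$, and apply Lemma~\ref{boundary-l}~(i) on each side of $s_0$. It shows that $\theta(s_0)$ belongs to a cycle $\Theta$ whose rays land on the cycle of $P$ for parameters arbitrarily close to $s_0$ on both sides. The components of $\{G_{f_s}<G_{f_s}(c(s))\}$ move continuously, and each point of the cycle stays in one of them. So the number of rays of $\Theta$ that enter a given component is the same on both sides. On the other hand, exactly one ray of $\Theta$ runs directly into $c(s_0)$. For parameters on the two sides of $s_0$ this ray passes on opposite sides of $c$, so it enters two different components. Each of the other rays enters the same component on both sides. This is a contradiction.
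\eop

We call the components of $\sigma \setminus R$ {\bf gaps}. Each gap lies in a wake. By Lemma~\ref{boundary-l}~(i), only finitely many gaps have a given ray period. The next lemma is where the compactness of $\oC$ is used.

\begin{lemma}
\label{fill-l}
There is a wake $W$ of ray period $n>n_0$ such that $W$ contains a gap, $\overline{W} \cap \Sigma=\{\gamma\}$, and $W \subset U$.
\end{lemma}

\pf The set $\cN=\{|\rho|=1\}$ is a finite graph contained in $M$. Consider the parameter ray through the initial point of a gap. For all but finitely many gaps this ray avoids the critical points of $\Phi$. It is then a limit of parameter rays in the wake of the gap, so it lies in the boundary of that wake. Its accumulation set in $M$ is connected, and finite by Lemma~\ref{boundary-l}. So the ray lands at a point of $\cN$.

Take $k$ such rays. Together with $\cN$ and $\gamma$ they form a finite graph in $\oC$. By Euler's formula the number of its faces tends to infinity with $k$. The faces that are not adjacent to $\gamma$ are components of $\oC\setminus\cN$, so their number is bounded. The rays lie in $V \subset U$, so their closures avoid $\Sigma\setminus\{\gamma\}$. Hence the number of faces whose closure meets $\Sigma\setminus\{\gamma\}$ is also bounded. For large $k$ we obtain a face $F$ with $\overline{F}\cap\Sigma=\{\gamma\}$.

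The face $F$ contains an arc of $\sigma$ between two of the chosen rays. By Lemma~\ref{cantor-l} this arc contains infinitely many gaps. Choose one whose wake $W$ has ray period $n>n_0$. The graph avoids $\Omega$, so $W \subset F$. Every parameter ray in $W$ therefore ends at $\gamma$, and so $\overline{W} \cap (C\setminus M) \subset V$.

Thus $g$ is bounded and subharmonic on $W$, and it vanishes on $\partial W$ outside a finite set. By the Maximum Principle $g=0$ on $W$. Hence $W\subset U$.
\eop

We fix this wake $W$. By Lemmas~\ref{persist-l} and~\ref{thin-l}, a single cycle $\Theta$ of smooth periodic rays lands on the cycle of $P$, and it is the same throughout $W$. Let $S=S_s$ be a sector of least width and let $z_0=z_0(s)$ be its base point. Then $v(s) \in S_s$ for all $s \in W$. On a gap in $W$ the angle $\theta(s)$ lies in the arc of $S$, and at the ends of the gap it lies in $\Theta$. So along the gap it runs through the whole arc of $S$.

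\begin{lemma}
\label{away-l}
A parameter ray in $W$ whose angle is rational but not periodic does not accumulate on $\partial W \cap M$.
\end{lemma}

\pf Let $s_*\in \partial W\cap M$ be an accumulation point. By Lemma~\ref{boundary-l}, the rays of $\Theta$ land on the parabolic cycle of $P(s_*)$, and $P(s_*)$ is a multiple fixed point of $f^n_{s_*}$.

For $s$ on the parameter ray and close to $s_*$, there is a fixed point $z'$ of $f_s^n$ near $P(s_*)$ that is not in the cycle of $P(s)$. If $P(s_*)$ has period $m$, this holds because $P(s)$ is a simple fixed point. If it has period $m'<m$, take a nearby fixed point of $f_s^{m'}$.

The multiplier of $z'$ under $f_s^n$ is close to $1$ and $s \notin M$, so $z'$ is repelling. By Lemma~\ref{smooth-l} it is the landing point of a smooth ray with a periodic angle $\theta' \notin \Theta$. Landing points follow the motion along the parameter ray, and $f_s^n$ has finitely many fixed points. So we may use the same $\theta'$ for a sequence $s \to s_*$.

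At $s_*$ the ray of angle $\theta'$ cannot land at a repelling point, for by Lemma~\ref{persist-l} that point would be $P(s_*)$. So it lands on the only parabolic cycle. Two cycles of rays then land on the cycle of $P(s_*)$, contrary to Lemma~\ref{thin-l}.
\eop

\subsection{A collision with the critical point}
For $s \in W$, let $Q=Q_s$ be the component of $f_s^{-n}(S)$ that agrees with $S$ near $z_0$. Let $S'=f_s^{n-1}(Q)$. By Lemmas~\ref{sector-l}~(ii) and~\ref{thin-l}, the disk $S'$ contains $c$ and no other critical point. Hence $c$ is the only preimage of $v$ in $S'$.

The closed rays of $\Theta$ form a forward invariant set. It is disjoint from $S$, since $S$ contains no point of the cycle. So each component of an iterated preimage of $S$ is contained in $S$ or disjoint from it. Looking near the base points we find that
$$Q \subset S, \qquad f_s^j(\overline{Q}) \cap S = \emptyset \quad \mbox{for } 0<j<n.$$
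In particular no point of $\partial Q$ is ever mapped to $v$.

The degree of $f^n_s: Q \to S$ is at least $2$. Thus $S \setminus Q$ is a non-empty finite union of closed regions $\overline{T}$. Each is bounded by two smooth rays, with rational non-periodic angles, that land at a preimage of $z_0$. We call this preimage the {\bf vertex} of $T$. By Lemma~\ref{persist-l}, the boundaries of $Q$, of $S'$ and of each $T$ move continuously over $W$ and keep their angles.

\begin{lemma}
\label{xy-l}
There exist $x \in \cX$ and one of the regions $T$ such that, writing $y(s)=f_s(x(s))$, we have $x(s) \in S'_s$ and $y(s) \in \overline{T}_s$ for all $s\in W$. Either $y(s)$ is always the vertex of $T_s$, or it is always an interior point.
\end{lemma}

\pf We first work at one parameter in $W$. The orbit of $a$ accumulates on the cycle of $P$ without landing on it, and the sectors form a single cycle. So there are points $a_k \in Q$ arbitrarily close to $z_0$.

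Suppose that $a_{k-n} \in Q$ and $a_k \notin Q$ for infinitely many $k$. Then $a_{k-1} \in S'$, and $a_k$ lies in the closed set $S\setminus Q$. Let $x$ be a limit function of these $a_{k-1}$.

Otherwise there is a residue class modulo $n$ along which $a_k$ eventually stays in $Q$ and accumulates at $z_0$. Let $L$ be a small disk around $z_0$ such that only $z_0$ remains in $\overline{L}$ under all iterates of $f_s^n$. Along this residue class the orbit leaves $L$ infinitely often and also makes arbitrarily long stays in $L$. Let $k$ run over the last indices before longer and longer stays. Again $a_{k-1} \in S'$, and we let $x$ be a limit function of these $a_{k-1}$. Then $y \in \overline{Q}\setminus L$ and $f_s^n(y)=z_0$, so $y$ is a vertex.

In both cases $y \in \overline{T} \subset S$ for some $T$. Since $x\in \overline{S'}$ and $f_s(\partial S') \subset \partial S$, we have $x \in S'$.

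Now let $s$ vary. The point $y(s) \in K(f_s)$ can meet $\partial T_s$ only at the vertex. If it does so once, it does so identically, by Lemmas~\ref{passive-l}~(i) and~\ref{persist-l}~(i). Hence $y(s) \in \overline{T}_s$ on all of $W$, and $x(s)$ never reaches $\partial S'_s$.
\eop

\begin{lemma}
\label{hit-l}
There exists $s_1 \in W$ such that $v(s_1)=y(s_1)$.
\end{lemma}

\pf Let $[\theta^-,\theta^+]$ be the arc of angles of $T$, with $0<\theta^+-\theta^-<1$. Put
$$\cT=\{s \in W \,/\, v(s) \in \overline{T}_s\}, \qquad B=\{s \in W \,/\, v(s) \in \partial T_s\}.$$
The set $B$ consists of the parameter rays in $W$ with angles $\theta^\pm$ and of finitely many points where $v$ is the vertex. By Lemma~\ref{away-l}, $B$ is closed in $C$.

We claim that $\cT$ is also closed in $C$. It does not accumulate on $\partial W\setminus M$, since there $\theta(s) \in \Theta$. Suppose that it accumulates at a point $s_*$ of the finite set $\partial W \cap M$. A small punctured disk around $s_*$ contains no boundary point of $\cT$, so it lies in $\cT$. But such a disk contains parameters with $|\rho|<1$. This proves the claim, and it follows that $\partial\cT \cap C\subset B$.

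If $y$ is the vertex, take for $s_1$ an accumulation point in $M$ of a parameter ray in $B$.

Now let $y$ be an interior point, and suppose that $v-y$ has no zero on $\cT$. For $s\in B$, take the branch of $\arg(z-y(s))$ along the curve $\partial T_s$ that tends to $2\pi\theta^-$ at the end with angle $\theta^-$. Since $y(s)\in T_s$, it tends to $2\pi(\theta^+-1)$ at the other end. Let $\alpha(s)$ be its value at $z=v(s)$. Extend $\alpha$ continuously from $B$ to $\cT$, and define
$$u = e^{-i\alpha}\,\frac{v-y}{|v-y|} \ \mbox{ on } \cT, \qquad u=1 \ \mbox{ elsewhere.}$$
This is a continuous map from $\oC \setminus \{\gamma\}$ to the unit circle. So it has degree zero on small circles around $\gamma$.

We now compute this degree on a small circle where $|\Phi|$ is constant. Put $r=|\Phi(s)|^{1/d}$. The map $\phi_{f_s}^{-1}$ is univalent on $|w|>r$, and $K(f_s) \subset \{|z| \leq 2r\}$. Hence
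$$\frac{\phi^{-1}_{f_s}(w)-y(s)}{w} \to 1 \quad\mbox{as } s \to \gamma,$$
uniformly for $|w| \geq |\Phi(s)|$. The circle meets $\cT$ in a non-empty finite union of arcs, along each of which $\theta(s)$ runs from $\theta^-$ to $\theta^+$. Along such an arc $\arg(v-y)$ increases by $2\pi(\theta^+-\theta^-)+o(1)$, while $\alpha$ changes by $2\pi(\theta^+-\theta^--1)+o(1)$. So each arc contributes one turn, and the degree is not zero. This is a contradiction.
\eop

\noindent
{\bf Proof of Proposition~\ref{cycle-p}.}
The only preimage of $v$ in $S'$ is $c$, so $x(s_1)=c(s_1)$. Thus $f_s'(x(s))$ vanishes at $s_1$. It does not vanish on $W \cap V$, where $c$ escapes. Choose $k \neq l$ with $a_k$ and $a_l$ close to $x$ near $s_1$. The holomorphic function
$$\frac{f_s(a_k(s))-f_s(a_l(s))}{a_k(s)-a_l(s)}$$
is then close to $f'_s(x(s))$. By Hurwitz's Theorem it vanishes at some $s_2 \in W$. So $a_{k+1}(s_2)=a_{l+1}(s_2)$, and $a(s_2)$ is preperiodic. Since $P \in \cX$, its orbit lands on the repelling cycle of $P(s_2)$. This contradicts Lemma~\ref{passive-l}~(ii).
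\eop

\section{Orbits that accumulate on no cycle}
\label{nocycle-s}

We now prove the opposite statement.

\begin{proposition}
\label{nocycle-p}
Some element of $\cX$ is periodic.
\end{proposition}

Throughout the section we suppose that none is.

\subsection{The angles of the orbit}
Let $\Lambda\subset \R/\Z$ be the closure of the set of angles of rays that land at some $a_n(s)$ with $s \in U \setminus M$. It is compact and forward invariant.

\begin{lemma}
\label{angles-l}
The set $\Lambda$ contains no rational angle.
\end{lemma}

\pf Otherwise it contains an angle $\theta$ of some period $p$. By Lemmas~\ref{tail-l} and~\ref{passive-l}~(iii), the angles of $a_n(s)$ are constant along parameter rays. So in the definition of $\Lambda$ we may restrict $s$ to the compact set $E=\{s \in U\setminus M \,/\, |\Phi(s)|=2\}$.

Given $\epsilon>0$, take $h$ as in Lemma~\ref{tail-l}. For $s \in E$, the number of angles whose rays break at potential at least $h$ is bounded by a constant $b$. There are arbitrarily small $\delta$ such that a ray of angle $\theta+\delta$ lands on the orbit of $a(s)$ for some $s \in E$. We have $\delta \neq 0$, since otherwise the landing point would be periodic, contrary to Lemma~\ref{passive-l}~(ii).

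Among the angles $\theta+d^{ip}\delta$ with $0 \leq i \leq 2b+1$, two consecutive ones bound a short closed arc that contains none of those $b$ angles. The corresponding rays are joined at potential $h$ by an equipotential arc. A fixed iterate maps this arc to a short arc in the domain of $\phi_{f_s}$, so its diameter is less than $\epsilon$ once $\delta$ is small. Therefore $|a_{k+p}(s)-a_k(s)| \leq 3\epsilon$ for some $k$.

Let $\epsilon \to 0$ and pass to a limit. We obtain $s \in E$ and a function $\xi$, equal to some $a_k$ or in $\cX$, such that $\xi(s)$ is a periodic point in $J(f_s)$. This point is repelling. By Lemma~\ref{passive-l}~(i), $\xi$ is periodic, which is a contradiction.
\eop

Consider the set of $s \in U$ such that $a(s)$ is the landing point of a ray with angle in $\Lambda$. By Lemma~\ref{tail-l} it contains $U \setminus M$. Let $U_1$ be the component of its interior that contains $V$. By Lemma~\ref{passive-l}~(iii), $U_1$ contains every escape region that it meets. Let $U_1^+$ be $U_1$ together with the punctures of these regions. Then $\partial U_1^+ \subset M\setminus\Sigma$.

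\begin{lemma}
\label{open-l}
If $s_1 \in \partial U_1^+$, then $c(s_1)$ is not preperiodic and does not lie in an attracting or parabolic basin.
\end{lemma}

\pf Otherwise every critical point in $J(f_{s_1})$ is preperiodic. So this connected Julia set is locally connected~\cite[Expos\'e~X]{DH}, and the rays with angles in $\Lambda$ land on a compact forward invariant set $Y$. By Lemma~\ref{angles-l}, $Y$ contains no preperiodic point. In particular it contains no critical or parabolic point. There is no recurrent critical point in $J(f_{s_1})$, so $Y$ is hyperbolic by Ma\~n\'e's Theorem~\cite{Man}.

Let $Y_s$ be the continuation of $Y$ over a small disk $D$ around $s_1$. For small $h$, the segments of these rays between potentials $h/d$ and $h$ are uniformly close to their landing points. The parts of the rays above potential $h/d$ move continuously with $s$, uniformly in the angle. Pull the segments back by the contracting inverse branches along $Y_s$. After shrinking $D$, this shows that for $s \in D$ all rays with angles in $\Lambda$ are smooth and land at the continuations of their landing points.

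For $s \in D \cap U_1$ we therefore have $a(s) \in Y_s$. By Lemma~\ref{passive-l}~(i) and the Identity Principle, $a$ is the landing point of one of these rays throughout $D$. Hence $D \subset U_1$, which is a contradiction.
\eop

\subsection{Continua in the boundary}
Let $Z \subset \partial U_1^+$ be a continuum with more than one point. By Lemma~\ref{open-l}, no parameter in $Z$ has a parabolic cycle, and every attracting cycle is superattracting.

\begin{lemma}
\label{neutral-l}
No parameter in $Z$ has a neutral cycle.
\end{lemma}

\pf For $s \in Z$ every periodic ray lands at a repelling point. By Lemma~\ref{persist-l}, whether two periodic rays land together is locally constant on $Z$, hence constant. Repelling periodic points correspond to the classes of periodic rays that land together. So the number of repelling fixed points of each iterate is constant on $Z$.

Suppose that $f_{s_0}$ has a neutral cycle, with $s_0\in Z$. It is not parabolic, so it has a holomorphic continuation. At nearby points of $Z$ the continuation is not repelling, by the count above. It is not attracting either, since its multiplier is not zero. So the multiplier has modulus one on a non-degenerate subcontinuum of $Z$. The multiplier is not constant, because there are no neutral cycles outside $M$. Hence it is a root of unity somewhere on $Z$, which is a contradiction.
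\eop

\begin{lemma}
\label{move-l}
Let $s_0 \in Z$ and let $\ell$ be a cut of $f_{s_0}$. After an isotopy of its crosscut within its Fatou component, $\ell$ extends to a continuous family of curves $\ell_s$ over a neighborhood of $Z$. Each $\ell_s$ consists of two smooth rays with fixed angles, points that eventually map to repelling cycles, and points in attracting basins.
\end{lemma}

\pf For $s \in Z$ all critical points in bounded Fatou components are preperiodic. So each periodic bounded component is a full B\"ottcher disk, and internal rays are defined in all bounded components. These components are Jordan domains~\cite{RY}, so we may take the crosscut to consist of two rational internal rays.

Let $\Gamma_s$ be the preimage under $f^k_s$ of the union of the closed external and internal rays fixed by $f_s^k$. Choose $k$ so that $\ell \subset \Gamma_{s_0}$. By Lemma~\ref{open-l}, Lemma~\ref{persist-l} applies at every $s\in Z$ to all vertices of $\Gamma_s$. These are the landing points and the centers of the components. So the superattracting cycles persist with constant local degrees, and compact parts of internal rays move continuously. Their ends move continuously by the same linearization argument as for external rays.

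Thus $\Gamma_s$ has a continuation to a neighborhood of each point of $Z$. The attracting cycles along $Z$ are the cycles of the persistently periodic critical points. Hence at nearby points $s'\in Z$ this continuation is $\Gamma_{s'}$. Since $Z$ is connected, the two external rays of $\ell$ are joined in $\Gamma_s$ in the same manner for all $s \in Z$. The joining arc is unique, because $K(f_s)$ is full. So the local continuations of the cut fit together on a neighborhood of $Z$.
\eop

\subsection{Counting zeros and poles}
\

\smallskip
\noindent
{\bf Proof of Proposition~\ref{nocycle-p}.}
Let $\widehat{U}$ be the union of $U_1^+$ and those components of $\oC \setminus U_1^+$ that avoid $\Sigma$. It is open and connected. On each added component $g$ vanishes, by the Maximum Principle. So $\widehat{U}\cap C \subset U$.

The complement of $\widehat{U}$ has finitely many components. Hence $\widehat{U}$ has finitely many ends, and each is represented by an annulus. The limit set $Z$ of an end is a continuum in $\partial U_1^+$. It is not a point, for such a point would be a whole component of $\oC\setminus \widehat{U}$ and so would belong to $\Sigma$.

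Fix $n \neq m$. We claim that $a_n-a_m$ has a continuous logarithm near each end. Only countably many parameters make $a$ preperiodic, so there is $s_0 \in Z$ such that $a(s_0)$ is not preperiodic. The point $a(s_0)$ lies in $K(f_{s_0})$. It is not in an attracting basin, by Lemma~\ref{passive-l}~(ii) applied at nearby points of $U$. By Lemma~\ref{neutral-l} it therefore lies in $J(f_{s_0})$, and Corollary~\ref{cut-c} gives a cut that separates $a_n(s_0)$ from $a_m(s_0)$.

Continue this cut as in Lemma~\ref{move-l}. Let $A \subset U$ be an annulus representing the end, so small that $\ell_s$ is defined over $\overline{A}$. By Lemma~\ref{passive-l}~(ii), neither $a_n(s)$ nor $a_m(s)$ lies on $\ell_s$ for $s\in A$. The annulus is connected and accumulates at $s_0$, so throughout $A$ the two points are on opposite sides of $\ell_s$. The pairs $(z,z')$ lying on these two sides form a contractible set. This set contains a pair, near infinity, that is independent of $s\in A$. Normalizing $\log(z-z')$ at that pair gives a continuous branch of $\log (a_n-a_m)$ on $A$. This proves the claim.

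The Argument Principle now gives
$$\sum_{s \in \widehat{U}} \ord_s (a_n-a_m)=0.$$
The terms with $s \in C$ are non-negative. Near a puncture in $\widehat{U}$ both functions take values in $K(f_s)$, whose diameter is bounded by a fixed negative power of a local coordinate. So the terms at the punctures are bounded below independently of $n$ and $m$. It follows that $\ord_\gamma(a_n-a_m)$ is bounded above for all $n\neq m$. But the orbit of $a$ is infinite, and it has compact closure in $\C((t))$ by Theorem~\ref{trucco-t}~(i). This is a contradiction.
\eop

\section{Proofs of Theorems~\ref{main-it} and~\ref{complex-it}}
\label{proofs-s}

\noindent
{\bf Proof of Theorem~\ref{main-it}.}
Suppose that $a \in J(\vphi) \cap \A$ is not preperiodic. After an affine conjugacy over $\A$, the polynomial $\vphi$ is monic and centered. Its coefficients, its critical points and $a$ generate a finite extension of $\C(t)$. This is the function field of a compact Riemann surface $\oC$, and its embedding in $\LL$ is expansion at a point $\gamma\in\oC$. The family is not constant, since $J(\vphi) \neq \emptyset$. So the standing assumptions of Subsection~\ref{family-ss} and Section~\ref{domain-s} hold, and Propositions~\ref{cycle-p} and~\ref{nocycle-p} contradict each other.

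For the second statement, extend $k$ so that it contains the given point, and fix a place. The curve, the place, the polynomial and the point are defined over a finitely generated field of constants, which embeds in $\C$. A uniformizer $t$ at the place then embeds the function field in $\A$. Membership in the Julia set depends only on the radii of the level $n$ balls, and these are unchanged. So the first statement applies.
\eop

For $\vphi(\z)=\z^d-t^{-d}$ the critical point escapes, so $J(\vphi)=K(\vphi)$ by~\cite[Theorem~3.1]{K06}. The points of this set are the series~(\ref{radical-e}), and $\vphi$ shifts the sequence $(\omega_n)$. This gives the statement about nested radicals.

\medskip
\noindent
{\bf Proof of Theorem~\ref{complex-it}.}
Suppose that the motion of $z_0$ is algebraic. After passing to a finite cover, it is a meromorphic function $a$ on a surface $\oC$ as in Subsection~\ref{family-ss}. It follows the motion of the Julia set on a whole escape region, where $\{a(s)\}$ remains a component of the Julia set. Let $t$ be a local coordinate at a puncture of this region. The poles of the iterates of $a$ have bounded order, so $a \in K(\vphi)$. By Theorem~\ref{main-it}, $a\notin J(\vphi)$.

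By Theorem~\ref{trucco-t}~(ii) we may replace $a$ by an iterate lying in a closed ball of some period $q$. After replacing $t$ by a root of $t$, this is the unit ball in a coordinate $w=t^{-k}(z-a)$. In that coordinate $f_s^q$ is a polynomial $F_t$ with coefficients holomorphic at $t=0$, and $\deg F_0 \geq 2$. The functions $F_t^j(0)$ are holomorphic at $t=0$ and uniformly bounded on a small circle. So they are uniformly bounded inside it.

For a large disk $D$ and small $t$, the map $F_t$ restricts to a polynomial-like map onto $D$ of degree $\deg F_0$, and $0$ does not escape from it. Its critical points are given by series in the unit ball. They are not preimages of $c$, whose orbit is unbounded in $\LL$. So they are preperiodic, and they do not escape either if $D$ is large and $t$ is small. The filled Julia set of this polynomial-like map is therefore connected, and it contains $0$. Hence $a(s)$ lies in a non-degenerate component of $K(f_s)$. It lies on the boundary of that component, which is a non-degenerate continuum in $J(f_s)$. This is a contradiction.
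\eop

\end{document}
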